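\documentclass[12pt,a4paper]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\gf}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\lf}{\mathfrak l}
\newcommand{\mf}{\mathfrak m}
\newcommand{\pf}{\mathfrak p}
\newcommand{\tf}{\mathfrak t}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\sof}{\mathfrak{so}}
\newcommand{\spf}{\mathfrak{sp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\re}{\operatorname{Re}}
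\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}

\begin{document}
\title{The embedding problem for quantised enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\ge 5$ the Drinfeld-Jimbo algebra $U_q(\sof(n))$ has no subalgebra isomorphic to $U_{q'}(\sof(n-1))$, for any $q,q'$ which are not roots of unity. We assume no compatibility with coproducts and no classical limit. More generally, let $(\gf,\kf)$ be a symmetric pair with $\gf$ simple, not of type $AI$. We show that an algebra homomorphism $U_{q'}(\kf)\to U_q(\gf)$ with the classical branching rule exists if and only if the pair is Hermitian. We also rule out all proper semisimple subalgebras of maximal rank, apart from eight cases in exceptional Lie algebras. For the pairs $(\slf(2n),\spf(2n))$, which include $(\sof(6),\sof(5))$, we assume characteristic zero. All other cases are treated over an arbitrary field.
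\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and background}
Gelfand-Tsetlin bases for orthogonal Lie algebras come from the chain of inclusions $\sof(n-1)\subset\sof(n)$. The quantum version of this theory starts from the statement that $U_q(\sof(n-1))$ does not embed into $U_q(\sof(n))$. It led A.~Gavrilik and A.~Klimyk to their non-standard deformation of $U(\sof(n))$ in \cite{GK91}. It is also the point of departure of S.~Kolb and J.~Stephens \cite{KS24}, who work instead with the chain of algebras
\begin{align}\label{eq:chain}
  U_q(\sof(n-2))\subset \cB_{n-1}\subset U_q(\sof(n)).
\end{align}
Here $\cB_{n-1}$ is a coideal subalgebra of type $BII$ or $DII$, which they call very non-standard quantum $\sof(n-1)$. The theory of quantum symmetric pairs of M.~Noumi \cite{Nou96} and G.~Letzter \cite{Let99} has the same origin. For a symmetric pair $(\gf,\kf)$ it supplies a coideal subalgebra of $U_q(\gf)$ as a substitute for a missing copy of $U_q(\kf)$. For recent work on the resulting branching problems see \cite{KM26}, \cite{Wat26}.

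The usual reason given for the absence of $U_q(\kf)$ concerns the coproduct: in general $\kf$ is not a Lie subbialgebra of $\gf$. However, branching rules and Gelfand-Tsetlin bases only require an embedding of \emph{algebras}, and this reason says nothing about such embeddings. Indeed, over formal power series they always exist, because $U_\hbar(\gf)\cong U(\gf)[[\hbar]]$ as algebras \cite{Dri90}. Finite dimensional modules provide no obvious obstruction either, since their characters are the classical ones.

In the present paper we ask which subalgebras $\hf\subset\gf$ give rise to algebra homomorphisms $U_{q'}(\hf)\to U_q(\gf)$. We answer the question for the orthogonal chain, and for all symmetric pairs except those of type $AI$.

\subsection{Homomorphisms between quantum groups}
Levi subalgebras give homomorphisms of this kind, and so does the coproduct for a diagonal subalgebra. They can be composed with Lusztig's braid automorphisms; compare the embeddings studied by Y.~Li \cite{Li23}. There are also homomorphisms $U_{q^m}(\slf(2))\to U_q(\slf(2))$ for all $m\ge1$, see \cite{HK} and Remark \ref{rem:cheb}. For $m>1$ they do not respect the coproduct. Their existence shows that the parameter $q'$ must be left free. Attempts to deform non-regular embeddings have a long history in the physics literature, see for instance \cite{Sci93}.

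The closest earlier result is due to T.~Hayashi \cite{Hay92}. Using the square of the antipode, he showed that the inclusions $SO(N)\subset SL(N)$ for $N\ge 7$ and $Sp(N)\subset SL(N)$ have no analogue as \emph{Hopf algebra} maps between quantised function algebras. On the level of algebras, isomorphisms and automorphisms have been studied through their effect on the Cartan part, see \cite{LY10}, \cite{Wan26}. Our Lemma \ref{lem:iota} starts in the same way. We are not aware of an earlier proof that $U_{q'}(\sof(n-1))$ fails to embed into $U_q(\sof(n))$ as an algebra.

\subsection{Results}
We work over a field $k$. All quantum parameters are elements of $k^\times$ which are not roots of unity. For a semisimple Lie algebra $\hf$, each simple factor of $U_{q'}(\hf)$ may have its own parameter. All homomorphisms are homomorphisms of unital $k$-algebras.

\medskip

\noindent{\bf Theorem A.} (Theorem \ref{thm:so}) \textit{Let $n\ge5$, and assume $\mathrm{char}(k)=0$ if $n=6$. There is no injective homomorphism $U_{q'}(\sof(n-1))\to U_q(\sof(n))$. If $n\ge 6$, then every homomorphism between these algebras has image $k$.}

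\medskip

The bound is sharp, as the coproduct embeds $U_q(\sof(3))$ into $U_q(\sof(4))$. Theorem A also shows that the algebra $\cB_{m}$ in \eqref{eq:chain} is different from the standard quantum group in a strong sense. For $m\ge 5$ neither of $\cB_m$ and $U_{q'}(\sof(m))$ embeds into the other, see Corollary \ref{cor:B}.

We call a semisimple subalgebra $\hf\subset\gf$ \emph{quantisable} if, for some $q$ and $q'$, there is a homomorphism $U_{q'}(\hf)\to U_q(\gf)$ along which finite dimensional modules restrict by the classical branching rule. The precise definition is in Section \ref{sec:branching}.

\medskip

\noindent{\bf Theorem B.} (Theorem \ref{thm:sym}) \textit{Let $(\gf,\kf)$ be a symmetric pair with $\gf$ simple, different from $(\slf(n),\sof(n))$ for $n\ge3$. Assume $\mathrm{char}(k)=0$ if $(\gf,\kf)=(\slf(2n),\spf(2n))$. Then $[\kf,\kf]\subset\gf$ is quantisable if and only if $(\gf,\kf)$ is Hermitian, that is, if and only if $\kf$ is a Levi subalgebra.}

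\medskip

Thus, in all these non-Hermitian cases, Letzter's coideal subalgebra cannot be replaced by a Drinfeld-Jimbo algebra, even if one gives up the coproduct altogether. Our method also applies beyond symmetric pairs. It shows that Borel-de Siebenthal theory has almost no quantum counterpart.

\medskip

\noindent{\bf Theorem C.} (Theorems \ref{thm:irr} and \ref{thm:maxrank}) \textit{Let $\gf$ be simple and let $\hf\subsetneq\gf$ be semisimple. Then $\hf$ is not quantisable in each of the following situations.
\begin{enumerate}
\item $\hf$ has maximal rank, and $(\gf,\hf)$ is not one of
\begin{gather*}
 (G_2,A_2),\quad (F_4,A_2{+}A_2),\quad (E_6,3A_2),\quad (E_7,A_5{+}A_2),\\
 (E_8,A_8),\quad (E_8,E_6{+}A_2),\quad (E_8,4A_2),\quad (E_8,2A_4).
\end{gather*}
\item $\gf$ is not of type $A$, the $\hf$-module $\gf/\hf$ is irreducible, and $\hf$ has a simple ideal of Dynkin index one.
\end{enumerate}}

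\medskip

There are two different obstructions. Outside type $A$, we use a highest weight $U_q(\gf)$-module which is a quotient of a scalar Verma module for the Heisenberg parabolic subalgebra. Modules of this kind have no classical limit. They were found by A.~Mudrov \cite{Mud11a}, \cite{Mud11b}, \cite{Mud22}, who used them to quantise conjugacy classes with non-Levi stabiliser. We give a short uniform construction of the one we need in Section \ref{sec:singular}. We then show that this module is too small to carry an action of $U_{q'}(\hf)$.

In type $A$ this construction is not available. For $\spf(4)\subset\slf(4)$ we show that a homomorphism would have to assign a certain irreducible factor either to the positive or to the negative long root vector. This defines a sign on each long wall of the Weyl chamber decomposition. Moving from chamber to chamber, we find that opposite walls carry opposite signs. Specialising $q$ to a root of unity, we find that they carry the same sign.

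\subsection{Open cases}
We do not decide whether $\sof(n)\subset\slf(n)$ is quantisable. Remark \ref{rem:AI} excludes it only for the standard normalisation of the Cartan part. We also leave open the eight pairs in Theorem C(1), and the pairs $(\slf(2n),\spf(2n))$ in positive characteristic.

\section{Homomorphisms and branching rules}
In this preliminary section we attach a linear map of Cartan subalgebras to any homomorphism of quantised enveloping algebras. We then show that quantisability passes to Levi subalgebras. Homomorphisms and their injectivity survive field extension, so we assume from now on that $k$ is algebraically closed.

\subsection{Preliminaries on quantum groups}
Let $\gf$ be a complex simple Lie algebra with Cartan subalgebra $\tf$, root system $\Phi$, simple roots $\{\alpha_i\,|\,i\in I\}$ and Weyl group $W$. Let $Q$ and $P$ be the root and weight lattices, and let $\rho$ be the half sum of the positive roots. We normalise the invariant form by $(\alpha,\alpha)=2$ for short roots and set $q_i=q^{(\alpha_i,\alpha_i)/2}$.

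Let $U=U_q(\gf)$ be the algebra with generators $E_i,F_i$ for $i\in I$ and $K_\lambda$ for $\lambda\in P$, and with the relations of \cite[4.3]{Jan96}. In particular $K_\lambda E_iK_{-\lambda}=q^{(\lambda,\alpha_i)}E_i$. We write $K_i=K_{\alpha_i}$, we let $U^-,U^0,U^+$ be the usual subalgebras, and we let $T_i$ and $T_w$ be the Lusztig automorphisms of \cite[8.14, 8.18]{Jan96}.

Let $\hf=\bigoplus_a\hf^a$ be semisimple with simple ideals $\hf^a$, Cartan subalgebra $\tf'$ and simple roots $\Pi'$. We set
\[
  U'=U_{q'}(\hf)=\bigotimes_a U_{q'_a}(\hf^a),
\]
where now each factor has the root lattice as its Cartan part. The generators are $E'_\beta,F'_\beta,K'^{\pm1}_\beta$ for $\beta\in\Pi'$, and $q_\beta$ is the corresponding power of $q'_a$. We have chosen the smallest form for the source and the largest form for the target, so our non-existence results hold for all intermediate forms.

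A weight of $U$ is a character $\chi$ of $U^0$. For $\nu\in Q$ we write $\chi-\nu$ for the weight $K_\lambda\mapsto\chi(K_\lambda)q^{-(\lambda,\nu)}$. A singular vector is a nonzero weight vector annihilated by all $E_i$. We use the following standard facts. They hold over any field when $q$ is not a root of unity, and they apply equally to the factors of $U'$.
\begin{enumerate}
\item[(F1)] The units of $U$ are the elements $cK_\lambda$ with $c\in k^\times$ and $\lambda\in P$. Indeed, $U$ has a filtration with degree zero part $U^0$ whose associated graded algebra is a domain \cite[1.7, 1.8]{DCK90}, \cite[I.6]{BG02}.
\item[(F2)] Finite dimensional modules on which $U^0$ acts diagonalisably are semisimple. The simple ones have highest weights with $\chi(K_i)=\pm q_i^{n_i}$, $n_i\ge0$, and their characters are given by Weyl's formula \cite{APW91}, \cite{Tan15}.
\item[(F3)] There are elements $\Omega_\nu\in U^-_{-\nu}K_\nu U^+_\nu$ for $\nu\in Q^+$, with $\Omega_0=1$, with the following property. In any module of highest weight $\chi$, the quantum Casimir operator $\Omega=\sum_\nu\Omega_\nu$ acts on the weight space for $\chi-\nu$ by the scalar
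\begin{align}\label{eq:casimir}
   \chi(K_\nu)^2q^{2(\rho,\nu)-(\nu,\nu)}.
\end{align}
In particular, this scalar is $1$ if there is a singular vector of weight $\chi-\nu$. See \cite[6.1]{Lus94}. The construction only uses the nondegeneracy of the pairing of $U^+$ and $U^-$, for which see \cite[8.30]{Jan96} or \cite{Tan15}.
\item[(F4)] Let $J\subset I$ and $\chi(K_j)^2=1$ for $j\in J$. Then $U^-/\sum_{j\in J}U^-F_j$ is a quotient of the Verma module of highest weight $\chi$, which we call a parabolic Verma module. By the PBW Theorem \cite[8.24]{Jan96}, its character is $e^\chi$ times the character of the symmetric algebra of the corresponding negative nilradical.
\end{enumerate}

\subsection{Real parts and branching rules}\label{sec:branching}
As the parameters are not roots of unity, we can fix a group homomorphism $\log:k^\times\to\Q$ with $\log q=1$ and $\log q'_a\neq0$ for all $a$. We define the real parts of a weight $\chi$ of $U$ and of a weight $\chi'$ of $U'$ by
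\[
  (\re\chi,\lambda)=\log\chi(K_\lambda),\qquad
  \la\re\chi',\beta^\vee\ra=\frac{\log\chi'(K'_\beta)}{\log q_\beta}.
\]
The real character of a weight module is obtained by taking real parts of all weights. By (F2), the real character of a finite dimensional weight module over $U'$ is the character of an $\hf$-module. Let $\tf_\Q$ and $\tf'_\Q$ be the rational spans of the coroots. We identify $\tf_\Q$ with its dual by the invariant form.

\begin{lem}\label{lem:iota}
Let $f:U'\to U$ be a homomorphism. Then $f(K'_\beta)=\pm K_{\mu_\beta}$ for some $\mu_\beta\in P$. The linear map
\[
  \iota_f:\tf'_\Q\to\tf_\Q,\qquad \beta^\vee\mapsto\mu_\beta/\log q_\beta
\]
satisfies $\re(\chi\circ f)=\iota_f^*(\re\chi)$ for all weights $\chi$ of $U$. Moreover, $f(E'_\beta)$ is a sum of elements of weights $\nu\in Q$ with $\iota_f^*\nu=\beta$, and $f(F'_\beta)$ is a sum of elements of weights $\nu$ with $\iota_f^*\nu=-\beta$.
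\end{lem}
\begin{proof}
By (F1) we have $f(K'_\beta)=c_\beta K_{\mu_\beta}$. In a one-dimensional $U'$-module the elements $E'_\beta,F'_\beta$ act as zero, and hence $K'^2_\beta$ acts as $1$. Applying this to the counit of $U$ gives $c_\beta^2=1$. The formula for $\re(\chi\circ f)$ now follows from the definitions. If $f(E'_\beta)$ has a nonzero component of weight $\nu$, then $q^{(\mu_\gamma,\nu)}=q_\gamma^{\la\beta,\gamma^\vee\ra}$ for all $\gamma\in\Pi'$. Applying $\log$ gives $\iota_f^*\nu=\beta$. The same argument works for $F'_\beta$.
\end{proof}

Let $\phi:\hf\to\gf$ be an embedding of Lie algebras. After conjugation we have $\phi(\tf')\subset\tf$. We say that $f$ \emph{quantises} $\phi$ if the following holds for every finite dimensional simple $U$-module $V$: the real character of the restriction of $V$ along $f$ is the character of the restriction along $\phi$ of the corresponding simple $\gf$-module. By (F2) this says that the two branching rules agree, up to the signs in the highest weights. We call $\hf\subset\gf$ \emph{quantisable} if the inclusion is quantised by some $f$, for some $q$ and $q'$.

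\begin{lem}\label{lem:type}
The homomorphism $f$ quantises $\phi$ if and only if $\iota_f=w\circ\phi|_{\tf'_\Q}$ for some $w\in W$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:iota} and (F2), the map $f$ quantises $\phi$ if and only if $\iota_f^*$ and $\phi^*$ agree on $\Z[P]^W$. As characters separate $W$-orbits in $\tf_\Q$, this means that $\iota_f(x)\in W\phi(x)$ for all $x\in\tf'_\Q$. A rational vector space is not a finite union of proper subspaces, so one element $w$ works for all $x$.
\end{proof}

After conjugating $\phi$ we may therefore assume that $\iota_f=\phi|_{\tf'_\Q}$, and we will always do so. We may still replace $(f,\phi)$ by $(T_w\circ f,w\circ\phi)$. Hence we can make any given element of $\phi(\tf'_\Q)$ dominant.

\subsection{Reduction to Levi subalgebras}\label{sec:levi}
A dominant element $\xi\in\tf_\Q$ defines a grading $U=\bigoplus_dU^{(d)}$ with $\deg E_i=\la\alpha_i,\xi\ra=-\deg F_i$. Let $L$ be the subalgebra generated by $U^0$ and those $E_i,F_i$ which have degree zero. The triangular decompositions $U=U^-U^0U^+=U^+U^0U^-$ give
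\begin{align}\label{eq:pi}
  U^{(0)}=L\oplus I_+=L\oplus I_-,\qquad I_\pm=\sum_{d>0}U^{(\mp d)}U^{(\pm d)}.
\end{align}
The subspaces $I_\pm$ are ideals of $U^{(0)}$, so the projections $\pi_\pm:U^{(0)}\to L$ along $I_\pm$ are algebra homomorphisms. The algebra $U^{(0)}$ acts through $\pi_+$ on the top degree of a graded module, and through $\pi_-$ on the bottom degree.

\begin{lem}\label{lem:levi}
Let $\hf\subset\gf$ be quantisable, and let $\xi\in\tf'_\Q$ be dominant for $\hf$, with centralisers $\hf^\xi\subset\gf^\xi$. Let $\mf$ be a simple ideal of $\gf^\xi$, and let $\hf_\mf$ be a semisimple ideal of $\hf^\xi$ contained in $\mf$. Then $\hf_\mf\subset\mf$ is quantisable.
\end{lem}
\begin{proof}
Let $f$ quantise the inclusion. We may assume that $\xi$ is dominant for $\gf$. The generators of $U'$ which belong to $\hf_\mf$ satisfy the relations of an algebra $U_{q''}(\hf_\mf)$. By Lemma \ref{lem:iota}, the map $f$ sends them into $U^{(0)}$. For a suitable $d\in\{1,2,3\}$ there is a homomorphism $L\to U_{q^d}(\mf)$ which fixes the $E_i,F_i$ belonging to $\mf$, annihilates the other $E_i,F_i$, and sends $K_\lambda$ to $K_{\lambda|_{\tf\cap\mf}}$. Compose $f$ with $\pi_+$ and with this map. The resulting map of Cartan subalgebras is the inclusion, so Lemma \ref{lem:type} applies.
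\end{proof}

\section{An obstruction outside type $A$}
Throughout this section $\gf$ is simple and not of type $A$. We construct a small highest weight module for $U_q(\gf)$. In Proposition \ref{prop:obstruction} we derive from it a necessary condition for quantisability, which involves only classical invariant theory.

\subsection{The Heisenberg grading}
Let $\theta$ be the highest root. The eigenspaces of $\mathrm{ad}\,\theta^\vee$ form a grading $\gf=\bigoplus_{j=-2}^2\gf_j$ with $\gf_2=\C e_\theta$. Counting positive roots gives
\begin{align}\label{eq:rho}
  2\la\rho,\theta^\vee\ra=\dim\gf_1+2.
\end{align}
This formula also holds in type $A$. The relation $[x,y]=\omega(x,y)e_\theta$ defines a symplectic form $\omega$ on $\gf_1$.

As $\gf$ is not of type $A$, exactly one simple root $\alpha_*$ is not orthogonal to $\theta$. It satisfies $\la\alpha_*,\theta^\vee\ra=1$, and it occurs in $\theta$ with coefficient $2$. Set $J=I\setminus\{*\}$. Then $\gf_0=\lf\oplus\C\theta^\vee$, where $\lf$ is semisimple with simple roots indexed by $J$. The $\lf$-modules $\gf_1\cong\gf_{-1}$ are irreducible and $\omega$ is invariant. By Schur's Lemma we obtain
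\begin{align}\label{eq:noinv}
  (S^2\gf_{-1})^{\lf}=0.
\end{align}
For a module $M$ of highest weight $\chi$, let $M_d$ be the sum of the weight spaces for $\chi-\nu$ with $\la\nu,\theta^\vee\ra=d$.

\subsection{A singular vector}\label{sec:singular}
The following module belongs to the class considered by Mudrov in \cite{Mud22}. We include a proof which works over any field.

\begin{prop}\label{prop:module}
There is a $U$-module $M$ of highest weight $\chi$ such that $\lambda=\re\chi$ is a negative multiple of $\theta$ and
\begin{align}\label{eq:M}
  \la\lambda+\rho,\theta^\vee\ra=1,\qquad \dim M_0=1,\qquad \ch M_2=e^\chi\ch S^2\gf_{-1}.
\end{align}
\end{prop}
\begin{proof}
For $t\in k^\times$ choose a weight $\chi_t$ with $\chi_t(K_*)=t$ and $\chi_t(K_j)=1$ for $j\in J$. By (F4) this makes the vector space $N=U^-/\sum_{j\in J}U^-F_j$ a $U$-module. The action depends on $t$ as follows.
\begin{itemize}
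\item The action of $U^-$, and of $E_j$ and $K_j$ for $j\in J$, is independent of $t$.
\item If $\alpha_*$ has coefficient $d$ in $\nu\in Q$, then $K_\nu$ acts as $t^d$ times an operator independent of $t$.
\item The generator $E_*$ acts as $tD+t^{-1}D'$ with $D,D'$ independent of $t$.
\end{itemize}
The subspace $N_2$ has the character of $S^2\gf_{-1}\oplus\gf_{-2}$, shifted by $\chi_t$. By (F2) and \eqref{eq:noinv} it contains a nonzero vector $y$ of weight $\chi_t-\theta$ with $E_jy=F_jy=0$ for all $j\in J$. The vector $y$ can be chosen independently of $t$. The weight space of $N_1$ for $\chi_t-\theta+\alpha_*$ is spanned by a single vector $u$, and hence
\[
  E_*y=(at+bt^{-1})u\qquad\mbox{for some $a,b\in k$.}
\]

We claim that $a$ and $b$ are nonzero. Apply the Casimir operator (F3) to $y$. A nonconstant monomial in the $E_i$ annihilates $y$ unless its rightmost factor is $E_*$, and unless it contains $E_*$ at most twice. If $\alpha_*$ has coefficient $1$ in $\nu$, then $\Omega_\nu y$ is therefore $(at+bt^{-1})t$ times a vector independent of $t$. If the coefficient is $2$, then $\Omega_\nu y$ is $(at+bt^{-1})t^2$ times a linear combination of $t$ and $t^{-1}$ with constant vector coefficients. Set $c=2(\rho,\theta)-(\theta,\theta)$. As $\chi_t(K_\theta)=t^2$, Equation \eqref{eq:casimir} gives
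\begin{align}\label{eq:t4}
  (q^ct^4-1)\,y=(at+bt^{-1})(ty'+t^3y'')\qquad\mbox{for all $t\in k^\times$,}
\end{align}
with $y',y''\in N$ independent of $t$. Comparing the coefficients of $t^0$ and $t^4$, we get $by'=-y$ and $ay''=q^cy$. This proves the claim.

Now choose $t$ with $t^2=-b/a$, and set $\chi=\chi_t$. Then $y$ is singular. The submodule $Uy=U^-y$ meets $N_0\oplus N_1\oplus N_2$ in $ky$, so $M=N/Uy$ has the required $M_0$ and $M_2$. By \eqref{eq:t4} we have $\chi(K_\theta)^2q^c=1$. Applying $\log$ gives $\la\lambda+\rho,\theta^\vee\ra=1$. Finally, $\lambda$ is orthogonal to $\alpha_j$ for $j\in J$, so it is a multiple of $\theta$. The multiple is negative because $\la\rho,\theta^\vee\ra>1$ by \eqref{eq:rho}.
\end{proof}

\subsection{Restriction to a subalgebra}\label{sec:restrict}
Let $\hf\subsetneq\gf$ be semisimple with $\tf'\subset\tf$. Assume that $\hf$ has a simple ideal $\hf^1$ of Dynkin index one. This means that the coroot $\theta'^\vee$ of the highest root $\theta'$ of $\hf^1$ is the coroot of a long root of $\gf$. After applying an element of $W$ we have $\theta'^\vee=\theta^\vee$.

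Let $\pf$ be the orthogonal complement of $\hf$ for the Killing form. Both $\hf$ and $\pf$ inherit the Heisenberg grading. We have $\hf_{\pm2}=\gf_{\pm2}$ and $\pf_{\pm2}=0$, and $\theta$ restricts to $\theta'$. Let $\lf'=\hf\cap\lf$, so that $\hf_0=\lf'\oplus\C\theta^\vee$. As $[\hf_1,\pf_1]\subset\pf_2=0$, the decomposition
\[
  \gf_1=\hf_1\oplus\pf_1
\]
is orthogonal for $\omega$. Hence $\hf_1$ and $\pf_1$ are symplectic $\lf'$-modules. The subspaces $\gf_{\pm1}$ generate $\gf$, and $\dim\hf_1=\dim\hf_{-1}$. As $\hf\ne\gf$, it follows that
\begin{align}\label{eq:p1}
  \pf_1\neq0.
\end{align}

\begin{prop}\label{prop:obstruction}
If $\hf\subset\gf$ is quantisable, then $(\hf_1\ot\pf_1)^{\lf'}\neq0$ or $(S^2\pf_1)^{\lf'}\neq0$.
\end{prop}
\begin{proof}
Let $f$ quantise the inclusion, with $\iota_f$ equal to the inclusion of $\tf'_\Q$. Consider the module $M$ of Proposition \ref{prop:module} as a $U'$-module via $f$, and let $v$ span $M_0$. Set $J'=\{\beta\in\Pi'\,|\,\la\beta,\theta^\vee\ra=0\}$. By Lemma \ref{lem:iota} the vector $v$ is annihilated by all $E'_\beta$, and by $F'_\beta$ for $\beta\in J'$. Its weight $\chi'=\chi\circ f$ has real part $\lambda'=\lambda|_{\tf'}$, which is a negative multiple of $\theta'$. Let $N'$ be the parabolic Verma module over $U'$ for $J'$ and $\chi'$. We obtain a homomorphism of graded $U'$-modules $\psi:N'\to M$, with kernel $R$ say.

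For $X=N'$ or $X=M$, let $X^\circ$ be the space of vectors in $X_2$ of real weight $\lambda'-\theta'$ which are annihilated by $E'_\beta$ and $F'_\beta$ for all $\beta\in J'$. The space $X_2$ is a finite dimensional module over the subalgebra of $U'$ belonging to $J'$. By (F2), the dimension of $X^\circ$ can be read off from the real character of $X_2$. Hence (F4) and \eqref{eq:M} give
\begin{align}\label{eq:count}
  \dim N'^\circ=\dim(S^2\hf_1)^{\lf'}+1,\qquad \dim M^\circ=\dim(S^2\gf_1)^{\lf'}.
\end{align}
As $S^2\gf_1=S^2\hf_1\oplus(\hf_1\ot\pf_1)\oplus S^2\pf_1$, it suffices to show that $\psi$ is injective on $N'^\circ$.

We have $R_0=0$. Suppose that $R_1\neq0$. Then $R_1$ contains a singular vector. Over the subalgebra belonging to $J'$, the module $N'_1$ is generated by the highest weight vectors $F'_\beta v$ with $\la\beta,\theta^\vee\ra=1$. By (F2), and since their weight spaces are one-dimensional, one of these vectors is singular. This forces $\chi'(K'_\beta)^2=1$ and hence $\la\lambda',\beta^\vee\ra=0$. But $\lambda'$ is a nonzero multiple of $\theta'$, and $\beta$ is not orthogonal to $\theta'$. Hence $R_1=0$.

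It follows that any nonzero weight vector in $R\cap N'^\circ$ is singular, of weight $\chi'-\theta'$. The module $N'$ is a highest weight module over the factor of $U'$ belonging to $\hf^1$. Apply (F3) to this factor and take $\log$. With $\rho'$ denoting the half sum of the positive roots of $\hf^1$, we get $\la\lambda'+\rho',\theta'^\vee\ra=1$. Comparison with \eqref{eq:M} gives $\la\rho',\theta'^\vee\ra=\la\rho,\theta^\vee\ra$. By \eqref{eq:rho}, applied to $\hf^1$ and to $\gf$, this means $\dim\hf_1=\dim\gf_1$, which contradicts \eqref{eq:p1}. Hence $R\cap N'^\circ=0$.
\end{proof}

\section{Subalgebras which are not quantisable}
We now evaluate the condition of Proposition \ref{prop:obstruction} for two classes of subalgebras. Together, the two results prove Theorem C.

\subsection{Irreducible isotropy representation}
\begin{thm}\label{thm:irr}
Let $\gf$ be simple and not of type $A$. Let $\hf\subsetneq\gf$ be a semisimple subalgebra which has a simple ideal of Dynkin index one, and assume that $\gf/\hf$ is an irreducible $\hf$-module. Then $\hf$ is not quantisable.
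\end{thm}
\begin{proof}
We use the notation of Section \ref{sec:restrict}. By \eqref{eq:p1}, the space $\pf_1$ is the top degree of the irreducible module $\pf$. Hence it is an irreducible $\hf_0$-module, and its highest weight is the highest weight $\mu$ of $\pf$. As $\pf_1$ is irreducible and symplectic over $\lf'$, we have $(S^2\pf_1)^{\lf'}=0$.

Suppose that $(\hf_1\ot\pf_1)^{\lf'}\neq0$. Then $\pf_1$ is isomorphic to an $\hf_0$-submodule of $\hf_1$, and so $\mu$ is a root of $\hf^1$. Any other simple ideal of $\hf$ acts trivially on $\pf$ and would be an ideal of $\gf$. Hence $\hf=\hf^1$. The root $\mu$ is dominant and different from $\theta'$, so $\hf$ has two root lengths and $\mu$ is the highest short root. In this case $\hf_1$ is irreducible with highest weight $\theta'-\beta$, where $\beta$ is the simple root which is not orthogonal to $\theta'$. Thus $\mu=\theta'-\beta$ is short, which happens only for $\hf=\spf(2n)$ with $n\ge2$.

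We obtain $\dim\gf=n(2n+1)+n(2n-1)-1=4n^2-1$ and $\dim\gf_1=4n-4$. By \eqref{eq:rho} the dual Coxeter number $h^\vee=\la\rho,\theta^\vee\ra+1$ of $\gf$ equals $2n$, and hence $\dim\gf=(h^\vee)^2-1$. By inspection, this equation holds only in type $A$. So both spaces in Proposition \ref{prop:obstruction} vanish.
\end{proof}

\begin{rema}
Apart from symmetric subalgebras, the theorem covers for instance the inclusions $G_2\subset\sof(7)$, $G_2+F_4\subset E_8$, and $\slf(2)\oplus\spf(2n)\subset\sof(4n)$ for $n\ge2$.
\end{rema}

\subsection{Subalgebras of maximal rank}
A semisimple subalgebra of maximal rank corresponds to a closed subsystem $\Phi'\subset\Phi$ whose root lattice $Q'$ has finite index in $Q$. By the classification in \cite{BdS49}, \cite{Dyn57}, the proper subsystems of odd index are exactly the eight listed in Theorem C(1).

\begin{thm}\label{thm:maxrank}
Let $\hf\subset\gf$ be semisimple of maximal rank. If the index of $Q'$ in $Q$ is even, then $\hf$ is not quantisable.
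\end{thm}
\begin{proof}
We first reduce to the case where $\hf$ is a sum of copies of $\slf(2)$. As $Q/Q'$ contains an element of order two, there is a nonempty subset $S\subset\Pi'$ with $\frac12\sum_{\beta\in S}\beta\in Q$. The pairing of this element with each coroot is an integer. A connected Dynkin diagram with at least two nodes has an end node $\beta$ whose neighbour $\beta'$ satisfies $\la\beta',\beta^\vee\ra=-1$. For such a node in $S$ the pairing would be $\frac12$. Hence the roots in $S$ are pairwise orthogonal.

Choose $\xi$ generic among the dominant elements for $\hf$ which are annihilated by $S$. The roots of $\gf^\xi$ are the elements of $\Phi$ in the span of $S$. Their lattice is the intersection of $Q$ with this span, so it is strictly larger than $\Z S$. By Lemma \ref{lem:levi} we may pass to a suitable simple ideal of $\gf^\xi$. Thus we may assume that $\Pi'$ consists of pairwise orthogonal roots and $Q'\ne Q$.

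Now $Q/Q'$ embeds into the quotient of the weight lattice of $\hf$ by $Q'$, so $2Q\subset Q'$. Moreover, $\gf$ is not of type $A$, where there are no proper closed subsystems of full rank. We claim that $\Pi'$ contains a long root. Otherwise $(\theta,\theta)=2d$ with $d\in\{2,3\}$, and $\la\theta,\beta^\vee\ra\in\{0,\pm d\}$ for all $\beta\in\Pi'$. Expanding $\theta$ in the orthogonal basis $\Pi'$ gives $d=2$ and $\theta=\pm\beta\pm\beta'$ with $\beta,\beta'\in\Pi'$. This is impossible because $\Phi'$ is closed. Hence $\hf$ has an ideal of Dynkin index one, and Section \ref{sec:restrict} applies.

The weight spaces of $\gf_1$ for $\tf\cap\lf'=\ker\theta$ are one-dimensional. So the self-dual $\lf'$-modules $\hf_1$ and $\pf_1$ have no common constituent, and $(\hf_1\ot\pf_1)^{\lf'}=0$.

For a nonzero class $c\in Q/Q'$, let $\pf^c$ be the sum of the root spaces for the roots in $c$. Every irreducible $\hf$-submodule of $\pf^c$ contains the minuscule weight of the class $c$. As root spaces are one-dimensional, $\pf^c$ is irreducible if it is nonzero. Hence the nonzero spaces $\pf^c\cap\pf_1$ are irreducible and pairwise non-isomorphic $\lf'$-modules. The form $\omega$ pairs the root $\alpha$ with $\theta-\alpha$, and these lie in the same class because $2c=0$. So each of these modules is symplectic, and $(S^2\pf_1)^{\lf'}=0$. Proposition \ref{prop:obstruction} completes the proof.
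\end{proof}

\section{The symmetric pair $(\slf(2n),\spf(2n))$}\label{sec:AII}
In this section $k$ has characteristic zero. We prove the following theorem.

\begin{thm}\label{thm:AII}
For $n\ge2$ the subalgebra $\spf(2n)\subset\slf(2n)$ is not quantisable.
\end{thm}

By Lemma \ref{lem:levi} it suffices to treat $\spf(4)\subset\slf(4)$. In Section \ref{sec:signs} we attach two signs to a hypothetical quantisation. We show in Section \ref{sec:walls} that they are opposite, and in Section \ref{sec:root} that they are equal.

\subsection{Two signs}\label{sec:signs}
Let $U=U_q(\slf(4))$ and $U'=U_{q'}(\spf(4))$. Let $\gamma$ be the short and $\beta$ the long simple root of $\spf(4)$, so that $q_\gamma=q'$ and $q_\beta=q'^2$. The highest root is $\delta=2\gamma+\beta$. The embedding $\phi$ is given by $\phi(\gamma^\vee)=\alpha_1^\vee+\alpha_3^\vee$ and $\phi(\beta^\vee)=\alpha_2^\vee$. Dually, $\alpha_1$ and $\alpha_3$ restrict to $\gamma$, and $\alpha_2$ restricts to $\beta$.

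\begin{lem}\label{lem:standard}
Assume that $f:U'\to U$ satisfies $\iota_f=\phi$. Then $r=\log q'$ is a nonzero integer, $q'^2=q^{2r}$, and
\begin{align}\label{eq:standard}
  f(K'_\gamma)=\pm(K_1K_3)^r,\qquad f(K'_\beta)=\pm K_2^{2r}.
\end{align}
\end{lem}
\begin{proof}
By Lemma \ref{lem:iota} we have $\mu_\gamma=r(\alpha_1+\alpha_3)$ and $\mu_\beta=2r\alpha_2$. As $\mu_\gamma\in P$, the number $2r$ is an integer. There is a one-dimensional $U$-module with $K_1=-1$ and $K_2=K_3=1$. On it, $f(K'_\gamma)^2$ acts both as $(-1)^{2r}$ and as $1$. Hence $r\in\Z$. Conjugating the nonzero element $f(E'_\gamma)$ by $f(K'_\gamma)$ gives $q'^2=q^{2r}$.
\end{proof}

We fix such $q$, $q'$ and $r$, and we set $m=2|r|$. We call a homomorphism $f$ \emph{standard} if it satisfies \eqref{eq:standard}. We must show that no standard homomorphism exists.

Apply Section \ref{sec:levi} to $\xi=\phi(\delta^\vee)=\alpha_1^\vee+\alpha_2^\vee+\alpha_3^\vee$. Then $E_1$ and $E_3$ have degree one, and $L$ is generated by $U^0$, $E=E_2$ and $F=F_2$. Write $K=K_2$. The element
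\[
  C=(q-q^{-1})^2FE+qK+q^{-1}K^{-1}
\]
is central in $L$. The weight zero part of $L$ is the polynomial ring $L_0=U^0[C]$, which is a unique factorisation domain. The parts of weight $\alpha_2$ and $-\alpha_2$ are $EL_0$ and $L_0F$. For an $m$-th root of unity $\zeta$ set
\[
  P_\zeta=C-\zeta qK-\zeta^{-1}q^{-1}K^{-1}.
\]
These are pairwise non-associate primes of $L_0$, and $P_1=(q-q^{-1})^2FE$.

Let $f$ be standard. By Lemma \ref{lem:iota} the elements $f(E'_\beta)$ and $f(F'_\beta)$ lie in $U^{(0)}$, and there are $A_\pm,B_\pm\in L_0$ such that
\begin{align}\label{eq:AB}
  \pi_\pm f(E'_\beta)=EA_\pm,\qquad \pi_\pm f(F'_\beta)=B_\pm F.
\end{align}

\begin{lem}\label{lem:factor}
The products $A_+B_+$ and $A_-B_-$ are nonzero scalar multiples of $\prod_{\zeta^m=1,\,\zeta\neq1}P_\zeta$.
\end{lem}
\begin{proof}
We drop the index $\pm$. Let $\tau$ be the automorphism of $L_0$ defined by $Eg=\tau(g)E$. It fixes $C$ and sends $K_\lambda$ to $q^{-(\lambda,\alpha_2)}K_\lambda$. Set $G=(BF)(EA)=AB\cdot FE$. Then $(EA)(BF)=\tau(G)$. The relation for $[E'_\beta,F'_\beta]$ becomes
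\[
  \tau(G)-G=\pm\frac{K^m-K^{-m}}{q^m-q^{-m}}.
\]
With $w=qK$ and $\kappa=\pm(q^m-q^{-m})^{-2}$, one solution of this equation is $-\kappa(w^m+w^{-m})$. Hence $G=G_0-\kappa(w^m+w^{-m})$ with $\tau(G_0)=G_0$. This means that $G_0$ is a polynomial in $C$ whose coefficients are combinations of the $K_\lambda$ with $(\lambda,\alpha_2)=0$.

As $FE$ divides $G$, the substitution $C=w+w^{-1}$ annihilates $G$. So $G_0=\kappa\,\Theta_m(C)$, where $\Theta_m$ is the monic polynomial with $\Theta_m(z+z^{-1})=z^m+z^{-m}$. The polynomial $\Theta_m(C)-w^m-w^{-m}$ in $C$ has the $m$ distinct roots $\zeta w+\zeta^{-1}w^{-1}$. Hence $G=\kappa\prod_{\zeta^m=1}P_\zeta$, and we divide by $FE$.
\end{proof}

\begin{rema}\label{rem:cheb}
Read backwards, this calculation works for any $m\ge1$ and produces homomorphisms $U_{q^m}(\slf(2))\to U_q(\slf(2))$ with $K\mapsto K^m$. The factors $P_\zeta$ with $\zeta\ne1$ can be distributed freely between the images of $E$ and $F$.
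\end{rema}

As $m$ is even, the prime $P_{-1}$ divides exactly one of $A_+$ and $B_+$, and exactly one of $A_-$ and $B_-$. We define
\[
  \sigma_\pm(f)=\begin{cases}1&\mbox{if $P_{-1}$ divides $A_\pm$,}\\-1&\mbox{if $P_{-1}$ divides $B_\pm$.}\end{cases}
\]
These signs can be detected on modules.

\begin{lem}\label{lem:detect}
Let $v\neq0$ be a weight vector in an $L$-module with $Ev=0$ and $Kv=tv$, where $t^2=-1$. Let $E'_\beta$ and $F'_\beta$ act via $\pi_\pm f$. Then $Fv\neq0$, and the following hold.
\begin{enumerate}
\item If $\sigma_\pm(f)=1$, then $F'_\beta v\in k^\times Fv$ and $E'_\beta Fv=0$.
\item If $\sigma_\pm(f)=-1$, then $F'_\beta v=0$ and $E'_\beta Fv\in k^\times v$.
\end{enumerate}
\end{lem}
\begin{proof}
As $t^2\neq1$, the vector $EFv$ is a nonzero multiple of $v$. On $Fv$ the element $C$ acts by $qt+q^{-1}t^{-1}$ and $K$ acts by $q^{-2}t$. Hence $P_\zeta$ acts on $Fv$ by $(q-\zeta q^{-1})(t-\zeta^{-1}t^{-1})$. This scalar vanishes only for $\zeta=-1$. Now use \eqref{eq:AB} and Lemma \ref{lem:factor}.
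\end{proof}

\subsection{Moving between Weyl chambers}\label{sec:walls}
Let $T'_\beta,T'_\gamma$ be the Lusztig automorphisms of $U'$. If $f$ is standard, then so are
\[
  f^\beta=T_2^{-1}\circ f\circ T'_\beta\qquad\mbox{and}\qquad f^\gamma=(T_1T_3)^{-1}\circ f\circ T'_\gamma.
\]
Indeed, the map $\gamma\mapsto\alpha_1+\alpha_3$, $\beta\mapsto2\alpha_2$ intertwines $s_\beta$ with $s_2$ and $s_\gamma$ with $s_1s_3$.

\begin{lem}\label{lem:cross}
We have $\sigma_+(f^\beta)=-\sigma_+(f)$ and $\sigma_+(f^\gamma)=\sigma_+(f)$.
\end{lem}
\begin{proof}
The automorphism $T_2$ preserves the grading and the subalgebra $L$. By \eqref{eq:pi} it commutes with $\pi_+$. We have $T'_\beta(F'_\beta)=-K'^{-1}_\beta E'_\beta$ and $T_2^{-1}(E)=-K^{-1}F$. Up to a unit of $L_0$ we therefore get
\[
  \pi_+f^\beta(F'_\beta)=F\,T_2^{-1}(A_+)=\tau^{-1}T_2^{-1}(A_+)\,F.
\]
The automorphism $\tau^{-1}T_2^{-1}$ of $L_0$ fixes $C$ and inverts $qK$, so it fixes $P_{-1}$. This proves the first equation.

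For the second equation, choose a weight $\chi$ with $\chi(K_1)=\chi(K_3)=1$ and $\chi(K_2)^2=-1$. Let $V$ be the simple $U$-module of highest weight $\chi$, with highest weight vector $v$. Then $F_1v=F_3v=0$. So all other weights of $V$ are of the form $\chi-\nu$ with $\alpha_2$ occurring in $\nu$. This has two consequences. First, $f(E'_\gamma)$ and $f(F'_\gamma)$ annihilate $v$. Second, $v$ remains a singular vector, with the same eigenvalue for $K_2$, when the action on $V$ is twisted by $T_1T_3$.

Apply Lemma \ref{lem:detect} to $V$ and to its twist. We find that $\sigma_+(f)=1$ if and only if $f(F'_\beta)v\neq0$, and that $\sigma_+(f^\gamma)=1$ if and only if $f(T'_\gamma(F'_\beta))v\neq0$. The element $T'_\gamma(F'_\beta)$ is a linear combination of the three products $F'^{\,i}_\gamma F'_\beta F'^{\,2-i}_\gamma$ with nonzero coefficients. So $f(T'_\gamma(F'_\beta))v$ is a nonzero multiple of $f(F'_\gamma)^2f(F'_\beta)v$. Finally, $f(F'_\beta)v$ is annihilated by $E'_\gamma$, and $K'_\gamma$ acts on it by $\pm q'^2$. Hence $f(F'_\gamma)^2f(F'_\beta)v$ vanishes only if $f(F'_\beta)v$ does.
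\end{proof}

\begin{prop}\label{prop:opposite}
Every standard homomorphism $f$ satisfies $\sigma_-(f)=-\sigma_+(f)$.
\end{prop}
\begin{proof}
Set $g=((f^\gamma)^\beta)^\gamma$. By Lemma \ref{lem:cross} we have $\sigma_+(g)=-\sigma_+(f)$. On the other hand $g=T^{-1}\circ f\circ T'$ with
\[
  T=T_1T_3T_2T_1T_3,\qquad T'=T'_\gamma T'_\beta T'_\gamma.
\]
These products correspond to reduced expressions for the reflections in $\alpha_1+\alpha_2+\alpha_3$ and in $\delta$. The reflections fix $\alpha_2$ and $\beta$, respectively. By \cite[8.20]{Jan96}, the automorphism $T$ fixes $E$, $F$ and $K$, and $T'$ fixes $E'_\beta$ and $F'_\beta$. Moreover, $T$ preserves $L$ and reverses the grading. So $\pi_+\circ T^{-1}=T^{-1}\circ\pi_-$ by \eqref{eq:pi}. As $T$ fixes $P_{-1}$, we obtain $\sigma_+(g)=\sigma_-(f)$.
\end{proof}

\subsection{Specialisation at a root of unity}\label{sec:root}
The projections $\pi_+$ and $\pi_-$ describe the top and the bottom of a graded module. To compare them, we need a module which has both a top and a bottom and to which Lemma \ref{lem:detect} applies. Such modules exist at roots of unity.

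Let $f$ be standard. For a suitable subring $R\subset k$, let $U_R$ and $U'_R$ be the $R$-algebras with the same presentations as $U$ and $U'$. We grade $U'_R$ by the root lattice $Q'$ of $\spf(4)$, and we grade $U_R$ by $Q'$ via restriction of weights. We can choose $R$ finitely generated and so large that the following conditions hold, since they involve only finitely many elements and identities.
\begin{itemize}
\item The ring $R$ contains $q^{\pm1}$, $q'^{\pm1}$, $m^{-1}$, the $m$-th roots of unity, and $(q^j-1)^{-1}$ for $1\le j\le4m$.
\item The map $f$ is induced by a $Q'$-graded homomorphism $U'_R\to U_R$, and $T'_\beta,T'_\gamma$ are induced by automorphisms of $U'_R$.
\item The congruences \eqref{eq:AB} hold in $U_R$ modulo $\sum_{d>0}U_R^{(\mp d)}U_R^{(\pm d)}$. Each of $A_\pm,B_\pm$ is a product of elements $P_\zeta$ and an element of $R^\times K_\lambda$.
\end{itemize}
In a finitely generated domain of characteristic zero, the equation $x+y=1$ has only finitely many solutions in units \cite{Lan60}. Hence there is a prime $\ell>m$ such that $1-q^\ell$ is not a unit of $R$. Choose a maximal ideal containing $1-q^\ell$, and let $\F$ be an algebraic closure of the residue field. We obtain a graded homomorphism $f:U'_\F\to U_\F$, and we keep the letters $q,q'$ for their images in $\F$.

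In $\F$, the elements $q$, $q_\gamma^2$ and $q_\beta^2$ have order $\ell$. The $m$-th roots of unity remain distinct and are different from $q^2$, and $\mathrm{char}(\F)\neq2$. So Lemma \ref{lem:detect} holds over $\F$, with the same signs $\sigma_\pm(f)$ and the same proof.

We consider finite dimensional $Q'$-graded $U'_\F$-modules on whose homogeneous components $K'_\beta$ and $K'_\gamma$ act by scalars. Simplicity is understood in the graded sense. The next lemma uses the familiar reflection of highest weights by Lusztig automorphisms, as in \cite{HY10}. Write $K'_\delta=K'^2_\gamma K'_\beta$.

\begin{lem}\label{lem:reflect}
Let $Y$ be a simple graded $U'_\F$-module with a singular vector $v$ of degree $\nu$. If $K'_\delta v=\pm q'^{2(\ell-1)}v$, then $Y$ is nonzero in degree $\nu-(\ell-1)\delta$.
\end{lem}
\begin{proof}
Let $\eta\in\{\beta,\gamma\}$ and $K'_\eta v=\kappa v$. Let $j$ be the integer with $0\le j\le\ell-1$ and $\kappa^2=q_\eta^{2j}$ if there is one, and set $j=\ell-1$ otherwise. The usual formula for $E'_\eta F'^{\,i}_\eta v$ and the simplicity of $Y$ show that $F'^{\,j}_\eta v\neq0$ and $F'^{\,j+1}_\eta v=0$. All degrees of $Y$ are of the form $\nu$ minus a sum of simple roots. Hence $F'^{\,j}_\eta v$ is a singular vector for the twist of $Y$ by $T'_\eta$. This twist is again simple, so we can repeat the procedure.

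We do this for $\eta=\gamma,\beta,\gamma$ in turn. In terms of the original grading, the three steps lower the degree by multiples of $\gamma$, of $s_\gamma\beta=\delta$, and of $s_\gamma s_\beta\gamma=\delta-\gamma$. We have $(\delta,\gamma)=(\delta,\delta-\gamma)=2$ and $(\gamma,\delta-\gamma)=0$.

Let $\kappa$ and $j$ belong to the first step. In the second step, the relevant eigenvalue is that of $K'_\delta$, namely $\pm q'^{2(\ell-1-j)}=\pm q_\beta^{\ell-1-j}$. So this step has length $\ell-1-j$. In the third step, the relevant eigenvalue is that of $K'_\delta K'^{-1}_\gamma$, namely $\pm q'^{2j}\kappa^{-1}$. If $\kappa^2=q'^{2j}$, then its square is $q'^{2j}$. Otherwise neither $\kappa^2$ nor its square is a power of $q'^2$, and $j=\ell-1$. In both cases the third step has length $j$. In total the degree drops by
\[
  j\gamma+(\ell-1-j)\delta+j(\delta-\gamma)=(\ell-1)\delta.\qedhere
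\]
\end{proof}

\begin{prop}\label{prop:equal}
Every standard homomorphism $f$ satisfies $\sigma_-(f)=\sigma_+(f)$.
\end{prop}
\begin{proof}
We use a truncation of the $q$-oscillator representation \cite{Hay90}. Fix $t\in\F$ with $t^2=-1$. Let $X$ have a basis of vectors $x_{\mathbf n}$, where $\mathbf n=(n_1,n_2,n_3,n_4)\in\Z^4$ satisfies $\sum_in_i=\ell-1$ and $0\le n_1,n_3,n_4\le\ell-1$. Set $z_2=tq^{n_2}$ and $z_i=q^{n_i}$ for $i\neq2$, and write $[z]=(z-z^{-1})/(q-q^{-1})$. With $e_1,\dots,e_4$ denoting the standard basis of $\Z^4$, define
\[
  E_ix_{\mathbf n}=[z_{i+1}]\,x_{\mathbf n+e_i-e_{i+1}},\qquad
  F_ix_{\mathbf n}=[z_i]\,x_{\mathbf n-e_i+e_{i+1}},\qquad
  K_ix_{\mathbf n}=z_iz_{i+1}^{-1}x_{\mathbf n},
\]
where vectors outside the given range are zero. The truncation is consistent because $[q^0]=[q^\ell]=0$. Extending the weight of one basis vector from $Q$ to $P$ makes $X$ a $U_\F$-module. Via $f$ it is a $Q'$-graded $U'_\F$-module.

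Up to a shift, the degree of $x_{\mathbf n}$ with respect to $\xi$ is $n_1-n_4$. Consider the vectors
\[
  v_0=x_{(\ell-1,0,0,0)},\qquad v_1=Fv_0,\qquad w_0=x_{(0,0,0,\ell-1)},\qquad w_1=Fw_0.
\]
The vectors $v_0,v_1$ lie in the top degree, where $E'_\beta$ and $F'_\beta$ act via $\pi_+f$. The vectors $w_0,w_1$ lie in the bottom degree, where they act via $\pi_-f$. Both $v_0$ and $w_0$ satisfy the hypotheses of Lemma \ref{lem:detect}. Each of the four vectors spans its $Q'$-homogeneous component, and the $Q'$-degree of $w_j$ is that of $v_j$ minus $(\ell-1)\delta$.

Choose a graded composition series $0=X^0\subset X^1\subset\dots$ of the $U'_\F$-module $X$. For $j=0,1$ let $i_j$ be minimal with $v_j\in X^{i_j}$, and set $Y_j=X^{i_j}/X^{i_j-1}$. This is the only composition factor in which the degree of $v_j$ occurs. The image of $v_0$ in $Y_0$ is singular. As $K'^2_\beta$ acts on it by $t^{4r}=1$, it is annihilated by $F'_\beta$. Hence the degree of $v_1$ does not occur in $Y_0$, and $i_0\neq i_1$. So the degree of $v_0$ does not occur in $Y_1$, and the image of $v_1$ in $Y_1$ is singular as well.

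By \eqref{eq:standard}, the element $K'_\delta$ acts on the top degree by $\pm(z_1z_4^{-1})^{2r}=\pm q'^{2(\ell-1)}$. Lemma \ref{lem:reflect} now shows that the degree of $w_j$ occurs in $Y_j$. Hence $i_j$ is also minimal with $w_j\in X^{i_j}$.

Finally we apply Lemma \ref{lem:detect}. If $\sigma_+(f)=1$, then $v_1\in U'_\F v_0$ and hence $i_1<i_0$. If $\sigma_+(f)=-1$, then $v_0\in U'_\F v_1$ and hence $i_0<i_1$. The same implications hold for $\sigma_-(f)$, with $w_0,w_1$ in place of $v_0,v_1$. So the two signs agree.
\end{proof}

Propositions \ref{prop:opposite} and \ref{prop:equal} contradict each other. Hence there is no standard homomorphism, and Theorem \ref{thm:AII} follows from Lemma \ref{lem:standard}.

\section{Symmetric pairs and the orthogonal chain}
We now combine the two obstructions to prove Theorems B and A. The field $k$ is again arbitrary unless stated otherwise.

\subsection{Symmetric pairs}
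We use the classification of involutions of a simple Lie algebra, see \cite[Chapter X]{Hel78}. If $(\gf,\kf)$ is Hermitian, then $\kf$ is a Levi subalgebra. Otherwise $\kf$ is semisimple and $\gf/\kf$ is irreducible. The non-Hermitian pairs with $\gf$ of type $A$ are $(\slf(n),\sof(n))$ for $n\ge3$ and $(\slf(2n),\spf(2n))$ for $n\ge2$.

\begin{thm}\label{thm:sym}
Let $(\gf,\kf)$ be a symmetric pair with $\gf$ simple, different from $(\slf(n),\sof(n))$ for $n\ge3$. Assume $\mathrm{char}(k)=0$ if $(\gf,\kf)=(\slf(2n),\spf(2n))$. Then $[\kf,\kf]$ is quantisable if and only if $(\gf,\kf)$ is Hermitian.
\end{thm}
\begin{proof}
In the Hermitian case, the generators of $U$ which belong to the Levi subalgebra provide the required homomorphism. Assume that the pair is not Hermitian. If $\gf$ is of type $A$, we apply Theorem \ref{thm:AII}. Otherwise, by Theorem \ref{thm:irr}, it suffices to find an ideal of $\kf$ of Dynkin index one.

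We show that $\kf$ contains the root spaces for $\pm\alpha$, for some long root $\alpha$ of $\gf$. Suppose first that the involution is inner. Up to conjugation it acts on each root space by the parity of the coefficient of a fixed simple root, and this simple root has coefficient $2$ in $\theta$. So we can take $\alpha=\theta$.

Suppose now that the involution is outer. Then $\gf$ is of type $D_n$ with $n\ge4$, or of type $E_6$. Up to conjugation, the involution is the product of a diagram automorphism and an element of the torus. The diagram automorphism fixes two adjacent simple roots $\alpha_i,\alpha_j$. The involution acts on the root spaces for $\alpha_i$, $\alpha_j$ and $\alpha_i+\alpha_j$ by three signs whose product is $1$. So one of the signs is $1$, and we take the corresponding root.

In both cases $\alpha^\vee$ is a coroot of $\kf$. The largest eigenvalue of $\mathrm{ad}\,\alpha^\vee$ on $\kf$ is $2$, and it has multiplicity one. Hence $\alpha^\vee$ is the coroot of a long root of a simple ideal of $\kf$, and this ideal has Dynkin index one.
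\end{proof}

\begin{rema}\label{rem:AI}
For $\sof(n)\subset\slf(n)$ with $n\ge3$, one may ask for the standard normalisation $f(K'_\beta)=\pm K_\beta$, where $\beta$ is viewed as a weight of $\slf(n)$ by means of the invariant form. If $\mathrm{char}(k)\neq2$, no such homomorphism exists. Indeed, $\beta=\frac12(\alpha_1+\alpha_{n-1})$ is a simple root of $\sof(n)$. So $f(K'_\beta)^2=K_1K_{n-1}$ would act as $-1$ on a suitable one-dimensional module. For other normalisations our methods give no answer.
\end{rema}

\subsection{The orthogonal chain}
For orthogonal Lie algebras we can drop the assumption on the branching rule.

\begin{thm}\label{thm:so}
Let $n\ge5$, and assume $\mathrm{char}(k)=0$ if $n=6$. No homomorphism $f:U_{q'}(\sof(n-1))\to U_q(\sof(n))$ is injective. If $n\ge6$, then every such homomorphism has image $k$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:iota}, if $\iota_f$ vanishes on the Cartan subalgebra of a simple ideal, then $f$ maps the corresponding factor of $U'$ to $k$. So we may assume that $\iota_f$ is nonzero on each simple ideal, and we derive a contradiction. Recall that $\iota_f^*$ maps characters of $\sof(n)$ to characters of $\sof(n-1)$.

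Let $n\ge7$. The character of the vector representation is mapped to the character of a nontrivial self-dual $\sof(n-1)$-module $V$ of dimension $n$. Such a module is the sum of a trivial module and the vector representation, with two exceptions. For $n=8$ it may be the spin representation of $\sof(7)$. For $n=9$ it may be the sum of a trivial module and a half-spin representation of $\sof(8)$. In each case $V$ is orthogonal. It defines an embedding $\phi:\sof(n-1)\to\sof(n)$ whose image is a non-Hermitian symmetric subalgebra; for $n=8$ this follows from triality. The maps $\iota_f$ and $\phi$ give the same weights on the vector representation, so they differ by a signed permutation. After conjugating $\phi$ by an element of $O(n)$ we have $\iota_f=\phi$. By Lemma \ref{lem:type} this contradicts Theorem \ref{thm:sym}.

Let $n=6$. The four-dimensional representation of $\sof(6)=\slf(4)$ is mapped to the character of a nontrivial module over $\sof(5)=\spf(4)$, which must be the natural one. So $f$ quantises $\spf(4)\subset\slf(4)$, contrary to Theorem \ref{thm:AII}.

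Let $n=5$. The four-dimensional representation of $\sof(5)=\spf(4)$ is mapped to the character of a faithful module over $\slf(2)\oplus\slf(2)$. This module is $\C^2\ot\C^2$ or $\C^2\oplus\C^2$. In the first case, the five-dimensional representation would be mapped to $\ch\Lambda^2(\C^2\ot\C^2)-1$. This is not a character, since $\Lambda^2(\C^2\ot\C^2)$ has no trivial summand. In the second case, $f$ quantises $\spf(2)\oplus\spf(2)\subset\spf(4)$, contrary to Theorem \ref{thm:sym}.
\end{proof}

\begin{cor}\label{cor:B}
Assume $\mathrm{char}(k)=0$, and let $\cB_m\subset U_q(\sof(m+1))$ be the coideal subalgebra in \eqref{eq:chain}. For $m\ge4$ the algebra $U_{q'}(\sof(m))$ does not embed into $\cB_m$. For $m\ge5$ the algebra $\cB_m$ does not embed into $U_{q'}(\sof(m))$.
\end{cor}
\begin{proof}
By \eqref{eq:chain}, the first embedding would give an embedding of $U_{q'}(\sof(m))$ into $U_q(\sof(m+1))$. The second would give an embedding of $U_q(\sof(m-1))$ into $U_{q'}(\sof(m))$. Both are excluded by Theorem \ref{thm:so}.
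\end{proof}

\end{document}
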